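\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\pv}{\mathsf{p}}

\title{Exact Inference for Totals of Missing Outcomes:\\
A Clopper--Pearson Bound for Inverse Probability Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many questions about missing outcomes concern a sum over the unobserved units,
such as the number of outcomes that fall outside their prediction sets, a
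population total, or the total effect of a treatment on the treated. With equal
propensities and binary values, the Clopper--Pearson method bounds such a sum
exactly and has asymptotically normal width. We extend it to arbitrary unequal
propensities and arbitrary real values that are bounded above. The $p$-value is
an explicit ratio of one-dimensional integrals. It is valid at every sample size,
conditionally on all features and outcomes. It remains valid under dependent or
outcome-dependent missingness whose conditional odds lie in known intervals. On
every dataset, the resulting bound is within $(5+2z^2)M$ of the inverse
probability weighted Wald bound, where $z$ is the normal quantile and $M$ bounds
the weighted contribution of a single unit. The order of this correction is
optimal. With known propensities and any consistent outcome regression, the
interval is semiparametrically efficient. The same construction calibrates
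prediction sets that, with prescribed probability, leave at most a given number
of missing outcomes uncovered. It needs no binning of the features.
\end{abstract}

\section{Introduction}

Suppose that $N$ units have features $X_i$ and outcomes $Y_i$. The outcome is
recorded when $A_i=1$, which happens with a probability $p_i$ that varies across
units. Simultaneous inference on the missing outcomes often comes down to
bounding a total
\begin{equation}\label{eq:T}
T=\sum_{j:A_j=0}v_j,
\end{equation}
where $v_i$ is a function of $(X_i,Y_i)$. If $v_i=\One{Y_i\notin C(X_i)}$, then
$T$ counts the missing outcomes that the prediction sets $C$ fail to cover. If
$v_i=Y_i-g(X_i)$, then $T$ is the total error of imputing by $g$. Put
$w_i=(1-p_i)/p_i$. The inverse probability weighted estimate of $T$ and its
variance estimate are
\begin{equation}\label{eq:wald}
\widehat T=\sum_{i:A_i=1}w_iv_i,\qquad V=\sum_{i:A_i=1}w_i(1+w_i)v_i^2 .
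\end{equation}
The standard methods of inference have the following drawbacks.
\begin{enumerate}
\item The Wald bound $\widehat T+z\sqrt V$ has the right width but is valid only
asymptotically. If every observed outcome is covered, for instance, it declares
that every missing outcome is covered too.
\item Weighted conformal prediction \citep{tib} is valid in finite samples but
controls only the expected miscoverage. Concentration inequalities and rejection
sampling give high-probability statements, generally at the cost of a constant
factor in width.
\end{enumerate}

\citet{lee} control the expected proportion of uncovered outcomes conditionally
on propensity score bins. They point to a high-probability, or PAC, guarantee as
a natural stronger target, and leave it open for general features. Their obstacle
is that such a guarantee involves the joint law of all missing outcomes, so that
the errors of approximate exchangeability can accumulate.

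When the $p_i$ are equal and the $v_i$ are binary, the binomial test of
\citet{cp} has neither drawback. We show that it has an explicit counterpart in
general. For $v_i\ge0$, the quantity
\begin{equation}\label{eq:intro}
\frac{\int_{-\infty}^0 L(t)\,dt}{\int_{-\infty}^{\tau}L(t)\,dt},
\qquad L(t)=e^{tT}\prod_{i:A_i=1}\bigl\{1+w_i(1-e^{tv_i})\bigr\},
\end{equation}
is a valid $p$-value, where $\tau$ is determined by upper bounds on the $v_i$.
Signed values require a modification that deletes one observation.

\subsection{Main contributions}
\begin{enumerate}
\item {\bf An exact $p$-value.} Theorem~\ref{thm:valid} proves validity for every
finite population, with unequal propensities and signed values. The method is
deterministic and does not depend on an ordering of the data. It needs no lower
bound on the missing values. Throughout, ``exact'' means that the error
probability is at most the nominal level at every sample size.
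\item {\bf Exactness costs a bounded number of observations.}
Theorem~\ref{thm:wald} compares the exact bound with the Wald bound on every
dataset and at every level, with explicit constants. Theorem~\ref{thm:eff} shows
that the first-order length cannot be improved.
\item {\bf Prediction sets for many missing outcomes.} Theorem~\ref{thm:pac}
gives a PAC guarantee for the realized number of uncovered outcomes, for
arbitrary features and any rate of missingness.
\item {\bf Unknown propensities and further conditioning.} The validity results
allow estimated propensities with bounded log-odds error. They also allow
conditioning on noisy counts of the test features in arbitrary bins
(Proposition~\ref{prop:cond}). For nonnegative values, Theorem~\ref{thm:random}
covers random-effects models for the propensity.
\end{enumerate}

\subsection{Problem setting}
Let $\F$ be a $\sigma$-field that contains $(X_i,Y_i)_{i\in[N]}$, any training
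information, and the real numbers $v_1,\dots,v_N$. We observe all features, the
set $O=\{i:A_i=1\}$, and $(Y_i,v_i)$ for $i\in O$.

\begin{assumption}\label{as}
There are known $\F$-measurable numbers $0<w_i^-\le w_i^+<\infty$ such that
\[
w_i^-\le\frac{\PP(A_i=0\mid A_{-i},\F)}{\PP(A_i=1\mid A_{-i},\F)}\le w_i^+
\qquad\text{for all }i\in[N].
\]
\end{assumption}

The main case is $w_i^-=w_i^+=(1-p_i)/p_i$. It covers Poisson sampling from a
fixed population. It also covers independent units with outcomes missing at
random and a known propensity score. Wider intervals permit dependence among the
indicators and missingness that is not at random, in the spirit of the
sensitivity model of \citet{tan}. From now on we set
\[
w_i=w_i^+\ \text{ if }v_i\ge0,\qquad w_i=w_i^-\ \text{ if }v_i<0,\qquad
\lambda_i=\log(1+1/w_i),
\]
and use these weights in \eqref{eq:wald}. We also fix a known $\F$-measurable
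$\tau\in(0,\infty)$ with
\begin{equation}\label{eq:tau}
\tau v_i\le\lambda_i\qquad\text{for all }i\in[N].
\end{equation}
Given positive upper bounds $\bar v_i\ge v_i$, one can take
$\tau=\min_i\log(1+1/w_i^+)/\bar v_i$. Since $\log(1+1/w)\ge1/(1+w)$, this choice
has $1/\tau\le\max_i(1+w_i^+)\bar v_i$.

\subsection{Related work}
The estimator \eqref{eq:wald} is due to \citet{ht}. Applied to residuals, it is
the augmented estimator studied by \citet{rrz}. Recent nonasymptotic design-based
intervals for such estimators rest on concentration inequalities
\citep{sandoval,freidling}.

For prediction under covariate shift, \citet{park} and \citet{pour1} give
finite-sample PAC guarantees for the coverage probability of a new point.
\citet{gazin} and \citet{pour2} derive limit laws. \citet{batch} give prediction
sets for functions of a batch of test outcomes, including under covariate shift.

Intervals for a bounded i.i.d.\ mean that are both valid and asymptotically
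efficient go back to \citet{rw}. \citet{vt} proved the conjecture of
\citet{gaffke}, which extends the Clopper--Pearson method to that setting, and
\citet{ming} proved its efficiency. \citet{mtr} obtain first-order normal width by
sequential betting, for i.i.d.\ data and for simple random sampling. Their method
may well extend to unequal probabilities, so we do not regard first-order
efficiency alone as our main contribution. Simple random sampling is also treated
in \citet{spacings}.

The closest work in technique is \citet{zd}, who prove the validity of $p$-values
through leave-one-out dual certificates. We use the same principle, which is
related to the Stein--Chen method \citep{chen}. Their null hypothesis, like
Gaffke's, bounds the mean of each observation. Here each unit has its own unknown
value and its own propensity, and only a sum is hypothesized. Moreover, the
correct width requires the finite population factor $1-p_i$ in $V$. To our
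knowledge, the $p$-value for this problem, its certificate, and the comparison in
Theorem~\ref{thm:wald} are new.

\subsection{Notations}
We write $[N]=\{1,\dots,N\}$, $A_{-i}=(A_j)_{j\ne i}$, and $S\setminus i$ for
$S\setminus\{i\}$. The standard normal distribution function is $\Phi$, and
$\N(\mu,s^2)$ is a normal law. The error level is $\delta\in(0,1)$, and
$z=z_\delta=\Phi^{-1}(1-\delta)$. We set $\max\emptyset=-\infty$, and
$a/(a+b)=1$ when $a=\infty$ and $b<\infty$.

\section{Main results}

\subsection{Inferential targets}
\begin{definition}
A statistic $U$ is an \emph{exact upper bound} if $\PP(T>U\mid\F)\le\delta$. For
an $\F$-measurable integer $r\ge0$, prediction sets $\widehat C$ have
\emph{$(r,\delta)$-coverage} if
\[
\PP\bigl(\#\{j\notin O:Y_j\notin\widehat C(X_j)\}>r\bigm|\F\bigr)\le\delta .
\]
\end{definition}
Both guarantees concern what happens to the $N$ units at hand, conditionally on
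all of their features and outcomes. The remaining randomness is which units are
observed.

\subsection{An exact $p$-value for the missing total}
Let $\phi_i(t)=1+w_i(1-e^{tv_i})$. To motivate the construction, suppose that the
indicators are independent, and multiply each missingness probability
$q_i=w_i/(1+w_i)$ by $e^{tv_i}$. The likelihood ratio of the new design to the
true one is $e^{tT}\prod_{i\in O}\phi_i(t)$. It involves the missing values only
through $T$. Thus \eqref{eq:intro} is the posterior probability that $t<0$ under
a flat prior.

For general values, define
\[
O_-=\{i\in O:v_i<0\},\qquad \sigma=\max_{i\in O_-}\lambda_i/v_i\in[-\infty,0).
\]
Every $\phi_i$ with $i\in O$ is positive on $(\sigma,\tau)$. For a candidate
value $x$ of $T$, let
\[
L_0(t;x)=e^{tx}\prod_{i\in O}\phi_i(t),\qquad
L_k(t;x)=e^{t(x+v_k)}\prod_{i\in O\setminus k}\phi_i(t)\quad(k\in O).
\]
The function $L_k$ treats unit $k$ as if it were missing. Define
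\begin{equation}\label{eq:p}
F_k(x)=\frac{\int_\sigma^0L_k(t;x)\,dt}{\int_\sigma^\tau L_k(t;x)\,dt},\qquad
\pv(x)=\max_{k\in\{0\}\cup O_-}F_k(x),\qquad
U=\sup\{x:\pv(x)>\delta\}.
\end{equation}
Increasing $x$ multiplies each integrand by an increasing function of $t$. Hence
$F_k$ is nonincreasing, and it is strictly decreasing wherever it is below one.
So $U$ can be found by bisection.

\begin{theorem}[Validity]\label{thm:valid}
Under Assumption~\ref{as} and \eqref{eq:tau}, for every $N$ and every
$\delta\in(0,1)$,
\[
\PP(\pv(T)\le\delta\mid\F)\le\delta .
\]
In particular, $U$ is an exact upper bound.
\end{theorem}

If the values are bounded below, applying the theorem to $-v$ gives an exact
lower bound. The proof rests on the following deterministic inequality.

\begin{lemma}[Leave-one-out certificate]\label{lem:cert}
Fix real $v_i$, positive $w_i$, and $\tau$ satisfying \eqref{eq:tau}. For
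$S\subset[N]$, let
\begin{gather*}
L_S(t)=\prod_{j\notin S}e^{tv_j}\prod_{i\in S}\phi_i(t),\qquad
\sigma(S)=\max_{i\in S:\,v_i<0}\lambda_i/v_i,\\
h(S)=\min\Bigl\{(1-\delta)\int_{\sigma(S)}^0L_S,\ \ \delta\int_0^\tau L_S\Bigr\}.
\end{gather*}
Then for every $O\subset[N]$, with $T=\sum_{j\notin O}v_j$,
\begin{equation}\label{eq:cert}
T\,h(O)-\sum_{i\in O}w_iv_i\,h(O\setminus i)\ \ge\ \One{\pv(T)\le\delta}-\delta .
\end{equation}
\end{lemma}

Under Assumption~\ref{as}, the left side of \eqref{eq:cert} has nonpositive mean
for any nonnegative function $h$. The work lies in finding an $h$ for which the
inequality holds.

\begin{remark}[The binomial case]
Let all units have the same known missingness probability $q$. Suppose that $k$
observed units and $x$ missing units have nonzero values. If $v_i\in\{0,1\}$,
$x\ge1$ and $\tau=\log(1/q)$, the substitution $u=qe^t$ gives
\[
\pv(x)=\PP\{\mathrm{Beta}(x,k+1)\le q\}=\PP\{\mathrm{Bin}(x+k,q)\ge x\}.
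\]
This is the exact binomial tail, so Theorem~\ref{thm:valid} can hold with
equality. If $v_i\in\{0,-1\}$, $k\ge1$ and $\tau\to\infty$, we similarly obtain
the other tail, $\PP\{\mathrm{Bin}(x+k,q)\le x\}$. Using $F_0$ alone would give
$\PP\{\mathrm{Bin}(x+k,q)\le x-1\}$, which is not a valid $p$-value. The deletion
in \eqref{eq:p} is therefore needed.
\end{remark}

\subsection{Comparison with the Wald bound}

\begin{theorem}[The cost of exactness]\label{thm:wald}
Let $M=\max\{1/\tau,\ \max_{i\in O}(1+w_i)|v_i|\}$. For every dataset and every
$\delta\in(0,1)$,
\[
\bigl|U-\widehat T-z\sqrt V\bigr|\le(5+2z^2)M .
\]
\end{theorem}

The theorem requires no lower bound on $V$. With bounded values and weights, $M$
is bounded, whereas $\sqrt V$ is typically of order $\sqrt N$. Together, the two
theorems give a normal approximation whose only error is a shift.

\begin{corollary}\label{cor:wald}
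Let the $v_i$ be fixed and not all zero, and let the $A_i$ be independent with
$\PP(A_i=1)=p_i\in(0,1)$. Put $M_*=\max_{i\in[N]}|v_i|/p_i$. For every real $z$,
\[
\PP\bigl\{T-\widehat T>z\sqrt V+(5+2z^2)M_*\bigr\}\le1-\Phi(z)\le
\PP\bigl\{T-\widehat T\ge z\sqrt V-(5+2z^2)M_*\bigr\}.
\]
\end{corollary}

\begin{remark}[The order of the correction is optimal]
Let all weights equal $w\ge1$. Give $k$ units the value one and the rest the
value zero, where $k$ is the largest integer below
$\log(1/\delta)/\log(1+1/w)$. With probability greater than $\delta$, all $k$
units are missing. Then $\widehat T=V=0$ and $T=k$. Any valid additive correction
to the Wald bound is thus at least $k$, which has order $z^2M_*$ for large $z$.
\end{remark}

\subsection{Optimality with a learned outcome regression}\label{sec:eff}
In this subsection the triples $(X_i,Y_i,A_i)$ are i.i.d., $Y\in[0,1]$, and $A$
is independent of $Y$ given $X$. The propensity score $p(x)<1$ is known and
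bounded away from zero. Write
\[
w=\frac{1-p}{p},\quad \mu(x)=\EE[Y\mid X=x],\quad
s^2(x)=\mathrm{Var}(Y\mid X=x),\quad \omega^2=\EE[w(X)s^2(X)],
\]
and assume that $\omega>0$.

Move each observed unit to a training set independently with probability
$\theta\in(0,1)$. Fit any $\hat\mu$ with values in $[0,1]$ on that set. Given the
population and the training step, the remaining indicators are independent with
odds $w(X_i)/(1-\theta)$, and the remaining units include all the missing ones.
Apply \eqref{eq:p} to these units at level $\delta/2$, once with
$v_i=Y_i-\hat\mu(X_i)$ and once with $-v_i$, using $\bar v_i=1$. After adding
$\sum_{j\notin O}\hat\mu(X_j)$, we obtain an interval $\mathcal I_N$ for
$\sum_{j\notin O}Y_j$.

\begin{theorem}[Efficiency]\label{thm:eff}
\emph{(i)} The interval $\mathcal I_N$ has coverage at least $1-\delta$ for every
$N$ and every learner. If $\theta\to0$ and $\|\hat\mu-\mu\|_{L^2(P_X)}\to0$ in
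probability, then $|\mathcal I_N|/\sqrt N\to2z_{\delta/2}\,\omega$ in
probability.

\emph{(ii)} Let $\mathcal J_N$ be any intervals for $\sum_{j\notin O}Y_j$ with
marginal coverage at least $1-\delta$ under every conditional law of $Y\in[0,1]$
given $X$. If $\PP(|\mathcal J_N|\le2c\sqrt N)\to1$ under the law above, then
$c\ge z_{\delta/2}\,\omega$.
\end{theorem}

No rate of convergence is required of $\hat\mu$. For Euclidean features, a
universally consistent learner \citep{stone} with $\theta\to0$ and
$\theta N\to\infty$ therefore gives efficiency at every such law.

\subsection{Prediction sets with a PAC guarantee}
For prediction sets fixed in advance, Theorem~\ref{thm:valid} bounds the number
of uncovered outcomes. Choosing the sets to meet a budget $r$ needs a further
argument, because the values $v_i$ then depend on the data.

Let $s(x,y)$ be a score that is fixed given $\F$. It can be trained as in
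Section~\ref{sec:eff}. In this subsection, $w_i=w_i^+$, $w_*=\max_{i\in[N]}w_i$
and $\tau=\log(1+1/w_*)$. For a set $B$ of units, let
\[
P(B,x)=\frac{\int_{-\infty}^0e^{tx}\prod_{i\in B}\{1+w_i(1-e^t)\}\,dt}
{\int_{-\infty}^\tau e^{tx}\prod_{i\in B}\{1+w_i(1-e^t)\}\,dt}.
\]
Write $B^*$ for $B$ together with one artificial unit of weight $w_*$. The
procedure is as follows.

\medskip\noindent
{\bf Step 1:} Sort the observed units by decreasing score $s(X_i,Y_i)$, breaking
ties by index. Let $B_\ell$ be the first $\ell$ of them.

\noindent
{\bf Step 2:} Find the smallest $\hat\ell\ge0$ with
$P(B_{\hat\ell}^*,r+1)>\delta$.

\noindent
{\bf Step 3:} Let $\hat s$ be the $\hat\ell$-th largest observed score. Set
$\hat s=+\infty$ if $\hat\ell=0$, and $\hat s=-\infty$ if no $\hat\ell$ exists.

\noindent
{\bf Return:} $\widehat C(x)=\{y:s(x,y)\le\hat s\}$.

\begin{theorem}[Realized coverage]\label{thm:pac}
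Under Assumption~\ref{as}, the sets $\widehat C$ have $(r,\delta)$-coverage.
Whenever $\hat\ell$ exists and is positive,
\[
\Bigl|\sum_{i\in B_{\hat\ell}}w_i
+z\Bigl\{\sum_{i\in B_{\hat\ell}}w_i(1+w_i)\Bigr\}^{1/2}-(r+1)\Bigr|
\le(6+|z|+2z^2)(1+w_*).
\]
\end{theorem}

Thus the threshold solves the calibration equation suggested by the normal
approximation, up to the weight of a bounded number of units.

The theorem also gives a guarantee for a prescribed proportion. Let
$\bar m=\sum_iw_i^-/(1+w_i^-)$. The number of missing outcomes stochastically
dominates a sum of independent Bernoulli variables with total mean $\bar m$. By
the Chernoff bound, it is at least
$m_\gamma=(\bar m-\sqrt{2\bar m\log(1/\gamma)})_+$ with probability at least
$1-\gamma$. With $r=\lfloor\alpha m_\gamma\rfloor$, at least a fraction
$1-\alpha$ of the missing outcomes is covered with probability at least
$1-\delta-\gamma$.

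\subsection{Unknown propensities and further conditioning}
Let $\F_0$ contain the population and the training information. Call a discrete
random variable $Z$ an \emph{$\varepsilon$-private summary} if changing one
coordinate of $A$ changes each probability $\PP(Z=\zeta\mid A,\F_0)$ by a factor
of at most $e^\varepsilon$ \citep{dwork}. For example, partition the feature
space into any finite number of bins and count the missing units in each. Add to
each count independent integer noise with mass function proportional to
$e^{-\varepsilon|k|}$. The resulting histogram is an $\varepsilon$-private
summary.

\begin{proposition}\label{prop:cond}
Given $\F_0$, let the $A_i$ be independent. Suppose that their log-odds of
missingness are within $\eta$ of $\log\hat w_i$, for known $\F_0$-measurable
$\hat w_i$. Then Assumption~\ref{as} holds with
$w_i^\pm=e^{\pm(\eta+\varepsilon)}\hat w_i$ and with $\F$ generated by $\F_0$ and
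any $\varepsilon$-private summary.
\end{proposition}

One procedure is therefore valid conditionally on the noisy test histogram for
any choice of bins, and it need not know the bins. The inflation of the weights
does not grow with the number of missing outcomes.

If the propensities follow a random-effects model, the worst-case intervals can
be replaced by an average.

\begin{theorem}[Random propensities]\label{thm:random}
Let $v_i\ge0$ for all $i$. Given $\F$, let $W=(W_1,\dots,W_N)$ have any known
joint law with $0<W_i\le w_i^+$. Given $(\F,W)$, let the $A_i$ be independent
with odds of missingness $W_i$. Under \eqref{eq:tau}, the ratio in
\eqref{eq:intro} is a valid $p$-value given $\F$ when $L$ is replaced by
\[
\bar L(t)=e^{tT}\,\EE\Bigl[\prod_{i\in O}\{1+W_i(1-e^{tv_i})\}\Bigm|O,\F\Bigr].
\]
\end{theorem}

This guarantee averages over $W$, and it allows strongly dependent missingness.

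\subsection{Use case---the total effect on the treated}
Suppose that treatment is assigned independently, with known probabilities that
may vary across units. Let $A_i=1$ for the controls, and let
$v_i=Y_i(0)-g(X_i)$ for a prediction rule $g$ that is fixed given $\F$. The sum
of the individual treatment effects on the treated is
\[
\sum_{j\notin O}\{Y_j(1)-Y_j(0)\}=\sum_{j\notin O}\{Y_j(1)-g(X_j)\}-T .
\]
Replacing $T$ by $U$ gives an exact lower bound. It requires an upper bound on
the control outcomes and no restriction on the individual effects.

\section{Discussion}
We extended the exact binomial test to inverse probability weighting. The
resulting bound differs from the Wald bound by the weight of a bounded number of
observations, and it yields prediction sets with a PAC guarantee for many missing
outcomes.

Our guarantees condition on the population, and optionally on private summaries
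of the missingness pattern. They do not condition on the exact number of missing
outcomes or on exact bin counts, as the in-expectation guarantees of \citet{lee}
do. Such conditioning produces a fixed-size design, for which we do not know a
comparable formula. For the same reason, converting a count guarantee into a
proportion guarantee costs the extra probability $\gamma$. We also do not know
whether Theorem~\ref{thm:random} extends to signed values.

\appendix
\section{Proofs}
Except in the proofs of Theorem~\ref{thm:eff} and Proposition~\ref{prop:cond}, we
condition on $\F$ and omit it from the notation.

\subsection{Proof of Lemma~\ref{lem:cert}}
Fix $O$. Write $L=L_O=L_0(\cdot\,;T)$ and $L_i=L_{O\setminus i}=L_i(\cdot\,;T)$,
and note that $\sigma=\sigma(O)$. These functions are positive on
$(\sigma,\tau)$, and $L(0)=1$, $L(\tau)\ge0$. Since
$\phi_i'(t)=-w_iv_ie^{tv_i}$,
\begin{equation}\label{eq:ode}
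L'=TL-\sum_{i\in O}w_iv_iL_i .
\end{equation}
On $(\sigma,\tau)$, the ratio
\[
R_i(t)=\frac{L_i(t)}{L(t)}=\frac1{(1+w_i)e^{-tv_i}-w_i}
\]
equals one at $t=0$. It is increasing if $v_i>0$ and decreasing if $v_i<0$. In
every case, $v_iR_i$ is nondecreasing. Put
\[
a=\int_\sigma^0L,\qquad b=\int_0^\tau L,\qquad \Delta=(1-\delta)a-\delta b,
\]
and define $a_i,b_i,\Delta_i$ from $L_i$ with the same limits of integration.
Then $\pv(T)\le\delta$ if and only if $\Delta\le0$ and $\Delta_i\le0$ for all
$i\in O_-$. For $i\in O_-$, monotonicity of $R_i$ gives $a_i\ge a$ and
$b_i\le b$, so that $\Delta_i\ge\Delta$.

Let $h_i=\min\{(1-\delta)a_i,\delta b_i\}$. If $v_i\ge0$, then
$\sigma(O\setminus i)=\sigma$ and $h(O\setminus i)=h_i$. If $v_i<0$, then
$\sigma(O\setminus i)\le\sigma$ and $h(O\setminus i)\ge h_i$. The left side of
\eqref{eq:cert} is therefore at least
\[
G=T\,h(O)-\sum_{i\in O}w_iv_ih_i .
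\]

\emph{Case 1: $\Delta>0$.} This includes $a=\infty$. Here $\pv(T)>\delta$ and
$h(O)=\delta b$. For $i\in O_-$ we have $\Delta_i>0$, so $h_i=\delta b_i$. For
the other $i$ we have $h_i\le\delta b_i$. Integrating \eqref{eq:ode} over
$(0,\tau)$ gives
\[
G\ge\delta\Bigl(Tb-\sum_{i\in O}w_iv_ib_i\Bigr)=\delta\{L(\tau)-1\}\ge-\delta .
\]

In the remaining cases $\Delta\le0$, so $a<\infty$ and $h(O)=(1-\delta)a$. We
claim that all $a_i$ are finite and that $L(t)\to0$ as $t\downarrow\sigma$. If
$\sigma$ is finite, it is a root of $L$, and the claim is clear. If
$\sigma=-\infty$, all observed values are nonnegative. For $t<0$ we then have
$1\le\phi_i(t)\le1+w_i$ and $R_i(t)\le1$. So $a<\infty$ forces $T>0$, and the
claim follows.

Define
\[
J=\{i\in O_-:\Delta_i>0\},\qquad \psi(t)=T-\sum_{i\in O\setminus J}w_iv_iR_i(t).
\]
The function $\psi$ is nonincreasing. We have $h_i=\delta b_i$ on $J$, and
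$h_i=(1-\delta)a_i$ on $O_-\setminus J$. For all other $i$,
$h_i\le(1-\delta)a_i$. Hence
\begin{equation}\label{eq:G}
G\ge(1-\delta)\int_\sigma^0\psi L+\delta\sum_{i\in J}w_i|v_i|b_i .
\end{equation}

\emph{Case 2: $\Delta\le0$ and $J=\emptyset$.} This is exactly the case
$\pv(T)\le\delta$. By \eqref{eq:ode}, $\psi L=L'$. So \eqref{eq:G} gives
$G\ge1-\delta$.

\emph{Case 3: $\Delta\le0$ and $J\ne\emptyset$.} We must show that
$G\ge-\delta$. If $\psi(0)\ge0$, both terms in \eqref{eq:G} are nonnegative.
Suppose that $\psi(0)<0$. Integrating \eqref{eq:ode} over $(0,\tau)$ gives
\[
\sum_{i\in J}w_i|v_i|b_i=L(\tau)-1-\int_0^\tau\psi L\ge-1-\psi(0)b .
\]
Also $\int_\sigma^0\psi L\ge\psi(0)a$. Substituting both bounds into \eqref{eq:G}
yields $G\ge\psi(0)\Delta-\delta\ge-\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}
Since $O\setminus i=O$ when $A_i=0$, the left side of \eqref{eq:cert} equals
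\[
\sum_{i=1}^Nv_i(1-A_i-w_iA_i)\,h(O\setminus i).
\]
The factor $h(O\setminus i)$ is a finite nonnegative function of $A_{-i}$. By
Assumption~\ref{as} and the choice of $w_i$ according to the sign of $v_i$,
\[
\EE[v_i(1-A_i-w_iA_i)\mid A_{-i}]\le0 .
\]
Taking expectations in \eqref{eq:cert} gives $\PP(\pv(T)\le\delta)\le\delta$.
Finally, $T>U$ implies $\pv(T)\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:wald}}
By rescaling $(v,x,t)$ to $(v/M,x/M,Mt)$, we may assume that $M=1$. Then
$\tau\ge1$. Also $\sigma\le-1$, because $\lambda_i\ge1/(1+w_i)$. Fix
$k\in\{0\}\cup O_-$ and let $B=O\setminus k$, with the conventions $v_0=w_0=0$
and $O\setminus0=O$. On $(\sigma,\tau)$, write $L_k(t;x)=e^{Dt-K(t)}$, where
\[
D=x-\widehat T+(1+w_k)v_k,\qquad
K(t)=-\sum_{i\in B}\{\log\phi_i(t)+w_iv_it\}.
\]
Then $K(0)=K'(0)=0$. Let $V_k=\sum_{i\in B}w_i(1+w_i)v_i^2$, which lies in
$[V-1,V]$.

\emph{Bounds on $K$.} Differentiating twice,
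\[
K''(t)=\sum_{i\in B}\frac{w_i(1+w_i)v_i^2}{f_i(t)^2},\qquad
f_i(t)=e^{-tv_i/2}\phi_i(t)=\cosh y-c\sinh y,
\]
where $y=tv_i/2$ and $c=1+2w_i\ge1$. Note that $c|y|\le|t|$. On $(\sigma,\tau)$
we have $0<f_i\le e^{c|y|}\le e^{|t|}$. For $|t|<1$ we have
$f_i=(\cosh y)(1-c\tanh y)\ge1-|t|$. Thus $K''\ge V_ke^{-2|t|}$ on
$(\sigma,\tau)$, and $K''\le V_k(1-|t|)^{-2}$ on $(-1,1)$. Integrate twice, and
use
\[
e^{-u}-1+u\ge\frac{u^2}{2+u}\quad(u\ge0),\qquad
-u-\log(1-u)\le\frac{u^2}{2(1-u)}\quad(0\le u<1).
\]
This gives
\begin{equation}\label{eq:K}
K(t)\ge\frac{V_kt^2}{2(1+|t|)}\ \text{ on }(\sigma,\tau),\qquad
K(t)\le\frac{V_kt^2}{2(1-|t|)}\ \text{ on }(-1,1).
\end{equation}

\emph{Comparison with a normal density.} Suppose that $Q=V_k+2D>0$. For $t<0$,
substitute $t=-(y+y^2)$. Then $t^2/(1+|t|)\ge y^2$, and the Jacobian is
$1+2y\le e^{2y}$. Hence
\[
\int_\sigma^0e^{Dt-K(t)}dt\le\int_0^\infty e^{-(D-2)y-Qy^2/2}\,dy .
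\]
For $0<t<1$, substitute $t=y/(1+y)$. Then
\[
Dt-\frac{V_kt^2}{2(1-t)}=Dy-\frac{Qy^2}{2(1+y)}\ge Dy-\frac{Qy^2}2,
\]
and the Jacobian is $(1+y)^{-2}\ge e^{-2y}$. Hence
\[
\int_0^\tau e^{Dt-K(t)}dt\ge\int_0^\infty e^{(D-2)y-Qy^2/2}\,dy .
\]
The two right sides are the two halves of one Gaussian integral. Therefore
\begin{equation}\label{eq:up}
F_k(x)\le\Phi\Bigl(-\frac{D-2}{\sqrt{V_k+2D}}\Bigr)\qquad\text{if }V_k+2D>0 .
\end{equation}
We used only \eqref{eq:K} and $(-1,1)\subset(\sigma,\tau)$. Both are preserved by
$t\mapsto-t$, which replaces $D$ by $-D$ and $F_k$ by $1-F_k$. So we also have
\begin{equation}\label{eq:low}
F_k(x)\ge\Phi\Bigl(-\frac{D+2}{\sqrt{V_k-2D}}\Bigr)\qquad\text{if }V_k-2D>0 .
\end{equation}

\emph{Inversion.} Let $s=\sqrt{V_k+4+z^2}$, so that $s>|z|$, and let
$D_\pm=zs\pm(2+z^2)$. Then
\[
V_k\pm2D_\pm=(s\pm z)^2,\qquad D_\pm\mp2=z(s\pm z).
\]
By \eqref{eq:up} and \eqref{eq:low}, $F_k\le\delta$ at $D=D_+$ and
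$F_k\ge\delta$ at $D=D_-$. By monotonicity, $U_k=\sup\{x:F_k(x)>\delta\}$
satisfies
\[
\bigl|U_k-\widehat T+(1+w_k)v_k-zs\bigr|\le2+z^2 .
\]
Next, $V\le s^2\le V+4+z^2$, so $|zs-z\sqrt V|\le|z|\sqrt{4+z^2}\le2+z^2$.
Finally, $(1+w_k)|v_k|\le1$. Thus $|U_k-\widehat T-z\sqrt V|\le5+2z^2$ for each
$k$. The result follows because $U=\max_kU_k$. \qed

\subsection{Proof of Corollary~\ref{cor:wald}}
The choice $\tau=1/M_*$ satisfies \eqref{eq:tau} for both $v$ and $-v$, and it
gives $M=M_*$. Theorems~\ref{thm:valid} and~\ref{thm:wald} yield the first
inequality. For the second, apply the first to $(-v,-z)$ and take complements.
\qed

\subsection{Proof of Theorem~\ref{thm:eff}}
(i) Coverage follows from Theorem~\ref{thm:valid} and a union bound. The weights
and residuals are bounded, so Theorem~\ref{thm:wald} gives
$|\mathcal I_N|=2z_{\delta/2}\sqrt V+O(1)$. Condition on the training sample and
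on $\hat\mu$. The remaining $N(1-o_P(1))$ triples are i.i.d.\ from a law within
total variation distance $\theta$ of the original law. The summands of $V$ are
uniformly bounded, so Chebyshev's inequality gives
\[
V/N=\EE\bigl[A\,w(X)\{1+w(X)\}\{Y-\hat\mu(X)\}^2\bigm|\hat\mu\bigr]+o_P(1)
=\omega^2+o_P(1).
\]
The last step uses $p(1+w)=1$ and the consistency of $\hat\mu$.

(ii) We use a standard local Bayesian argument. Let $\PP_0$ be the given law.
Define $\PP_u$ by multiplying the conditional law of $Y$ by
$1+uw(x)\{y-\mu(x)\}/\sqrt N$. For bounded $u$ and large $N$, this is a law in
the model. Put
\[
I=\EE[pw^2s^2]=\EE[(1-p)ws^2],\qquad J=\EE[(1-p)s^2],
\]
where the functions are evaluated at $X$. Both are positive, and $I+J=\omega^2$.

Under $\PP_0$, the statistic $Z_N=N^{-1/2}\sum_iA_iw(X_i)\{Y_i-\mu(X_i)\}$
converges in law to $Z\sim\N(0,I)$. By a Taylor expansion, the likelihood ratio
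of the observed data is $e^{uZ_N-u^2I/2}+o_P(1)$. Both the likelihood ratio and
this exponential have bounded second moments, so the error also vanishes in
$L^1(\PP_0)$.

Under $\PP_u$ and given the observed data,
$N^{-1/2}\sum_{j\notin O}\{Y_j-\mu(X_j)\}$ is a sum of independent terms, each
bounded by $N^{-1/2}$. Its conditional mean and variance tend in probability to
$uI$ and $J$. By the Berry--Esseen theorem, its conditional distribution function
converges uniformly, in probability, to that of $\N(uI,J)$. Let $\mathcal J_N'$
be $\mathcal J_N$ after the same centering and scaling. For each fixed $u$,
coverage under $\PP_u$ implies
\[
1-\delta\le\EE_0\bigl[e^{uZ_N-u^2I/2}\,\N(uI,J)(\mathcal J_N')\,
\One{|\mathcal J'_N|\le2c}\bigr]+o(1).
\]

Integrate over $u\in[-H,H]$ against $\pi=\N(0,\kappa)$. The errors are uniformly
bounded there, so their integral tends to zero. Define
\[
g(\zeta)=\int e^{u\zeta-u^2I/2}\,\pi(du),\qquad
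\omega_\kappa^2=J+\frac{I^2}{I+1/\kappa},\qquad
\beta=2\Phi(c/\omega_\kappa)-1 .
\]
The probability measure $e^{u\zeta-u^2I/2}\pi(du)/g(\zeta)$ is normal with
variance $1/(I+1/\kappa)$. Mixing $\N(uI,J)$ over it gives a normal law with
variance $\omega_\kappa^2$. That law assigns mass at most $\beta$ to any interval
of length at most $2c$. By Fubini's theorem,
\[
(1-\delta)\,\pi([-H,H])\le
\limsup_N\EE_0\min\{\beta g(Z_N),e^{H|Z_N|}\}\le\beta\,\EE g(Z)=\beta .
\]
The second inequality uses the uniform integrability of $e^{H|Z_N|}$. Letting
$H\to\infty$ and then $\kappa\to\infty$ gives $1-\delta\le2\Phi(c/\omega)-1$.
\qed

\subsection{Proof of Theorem~\ref{thm:pac}}
Relabel all $N$ units by decreasing score, with the same rule for ties. This
order is fixed given $\F$. Let $O_K=O\cap[K]$ and $T_K=K-|O_K|$. Let $\rho$ be
the first $K\in\{0,\dots,N\}$ with $P(O_K^*,r+1)>\delta$, and let $\rho=N$ if
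there is none. Then $\rho$ is a stopping time for $A_1,A_2,\dots,A_N$. If
$\hat\ell\ge1$, unit $\rho$ is observed and has score $\hat s$. In every case,
the number of uncovered outcomes is at most $T_\rho$.

\emph{Reduction to independent indicators.} Adding a unit to $B$, or increasing
one weight up to $w_*$, multiplies the integrand by a decreasing function of $t$.
Neither operation can decrease $P(B,x)$. It follows that $\rho$ and $T_\rho$ are
nondecreasing in the set of missing units. Assumption~\ref{as} implies
$\PP(A_i=0\mid A_1,\dots,A_{i-1})\le q_i$, where $q_i=w_i/(1+w_i)$. By sequential
coupling, it suffices to bound $\PP(T_\rho\ge r+1)$ when the $A_i$ are
independent with $\PP(A_i=0)=q_i$.

If $T_\rho\ge r+1$, then $\rho\ge1$, and
\[
P(O_\rho,T_\rho)\le P(O_\rho,r+1)\le P(O_{\rho-1}^*,r+1)\le\delta .
\]
So it suffices to show that $\PP\{P(O_\rho,T_\rho)\le\delta\}\le\delta$.

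\emph{The stopped certificate.} Let $h_K$ be the function in
Lemma~\ref{lem:cert} for the population $[K]$, with all values equal to one and
with our fixed $\tau$. The lemma is deterministic, so it applies at $K=\rho$:
\begin{equation}\label{eq:stop}
\sum_{i=1}^N\One{\rho\ge i}(1-A_i-w_iA_i)\,h_\rho(O_\rho\setminus i)
\ge\One{P(O_\rho,T_\rho)\le\delta}-\delta .
\end{equation}
We show that each summand has nonpositive mean. Fix $i$. For $K\ge i$, let
$H_K=h_K(O_K\setminus i)$, and let $\mathcal G_K$ be generated by
$\{A_j:j\le K,\ j\ne i\}$. When $K$ increases by one, the integrand that defines
$H_K$ is multiplied by $e^t$ if the new unit $j$ is missing. It is multiplied by
$1+w_j(1-e^t)$ if $j$ is observed. The mean of this factor is
\[
q_je^t+(1-q_j)\{1+w_j(1-e^t)\}=1 .
\]
Both integrals in $H_K$ are finite, because unit $i$ is counted as missing. They
are therefore $\mathcal G_K$-martingales, and $H_K$ is a supermartingale.

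Let $\rho^0$ and $\rho^1$ be the values of $\rho$ when $A_i$ is set to $0$ and to
$1$. They are $\mathcal G_K$-stopping times. The event $E=\{\rho\ge i\}$ is
determined by $A_1,\dots,A_{i-1}$, and on it $i\le\rho^1\le\rho^0$. Using
independence and $w_i(1-q_i)=q_i$, the mean of the $i$-th summand is
\[
q_i\,\EE\bigl[\mathbf 1_E\,(H_{\rho^0}-H_{\rho^1})\bigr],
\]
which is nonpositive by optional stopping. Taking expectations in \eqref{eq:stop}
proves the coverage claim.

\emph{The calibration equation.} Let $U(B)=\sup\{x:P(B,x)>\delta\}$, and let
$W(B)$ be the Wald bound computed from $B$ with all values equal to one. The
definition of $\hat\ell$ gives $U(B^*_{\hat\ell-1})\le r+1\le U(B^*_{\hat\ell})$.
By Theorem~\ref{thm:wald}, $|U(B)-W(B)|\le(5+2z^2)(1+w_*)$. Each of
$B^*_{\hat\ell-1}$ and $B^*_{\hat\ell}$ is obtained from $B_{\hat\ell}$ by
changing or adding one weight. This changes $W$ by at most $(1+|z|)(1+w_*)$, and
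the stated bound follows. \qed

\subsection{Proof of Proposition~\ref{prop:cond}}
By Bayes' rule, the odds of $A_i=0$ given $(A_{-i},\F_0,Z=\zeta)$ equal the odds
given $\F_0$ multiplied by
\[
\frac{\PP(Z=\zeta\mid A_i=0,A_{-i},\F_0)}{\PP(Z=\zeta\mid A_i=1,A_{-i},\F_0)}
\in[e^{-\varepsilon},e^{\varepsilon}].
\]
The odds given $\F_0$ lie in $[e^{-\eta}\hat w_i,e^{\eta}\hat w_i]$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}
Let $Q_i=W_i/(1+W_i)$ and $T(S)=\sum_{j\notin S}v_j$. For $t\le\tau$, define
\[
f_S(t)=\EE\Bigl[\prod_{j\notin S}Q_je^{tv_j}\prod_{i\in S}(1-Q_ie^{tv_i})\Bigr].
\]
This is nonnegative by \eqref{eq:tau}. We have $f_S(0)=\PP(O=S)>0$, and
$\bar L=f_S/f_S(0)$ on the event $O=S$. Differentiation gives
\begin{equation}\label{eq:ode2}
f_S'=T(S)f_S-\sum_{i\in S}v_if_{S\setminus i}.
\end{equation}
Put
\[
H(S)=\min\Bigl\{(1-\delta)\int_{-\infty}^0f_S,\ \delta\int_0^\tau f_S\Bigr\},
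\qquad G(S)=T(S)H(S)-\sum_{i\in S}v_iH(S\setminus i).
\]
In $\sum_SG(S)$, each term $v_jH(S)$ with $j\notin S$ occurs once with each sign.
So $\sum_SG(S)=0$.

Suppose that the $p$-value at $S$ is at most $\delta$. Then the first term
attains the minimum in $H(S)$ and is finite. This forces $T(S)>0$, so $f_S$ and
all $f_{S\setminus i}$ decay exponentially at $-\infty$. Bound each
$H(S\setminus i)$ by its first term and integrate \eqref{eq:ode2} over
$(-\infty,0)$. This gives $G(S)\ge(1-\delta)f_S(0)$.

Otherwise the second term attains the minimum. Bound each $H(S\setminus i)$ by
its second term and integrate over $(0,\tau)$. This gives
$G(S)\ge\delta\{f_S(\tau)-f_S(0)\}\ge-\delta f_S(0)$. Summing over $S$ shows that
the $p$-value is at most $\delta$ with probability at most $\delta$. \qed

\end{document}
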